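\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
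\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[A short proof of mixing for stochastic 2D Navier--Stokes equations]
{A short proof of exponential mixing for the 2D Navier--Stokes equations with a degenerate multiplicative Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60H15; 60H07}
\keywords{Stochastic Navier--Stokes equations, Malliavin calculus, ergodicity, compact operators}

\begin{abstract}
Dong and Peng proved that the 2D Navier--Stokes equations on the torus are uniquely ergodic and exponentially mixing under a Gaussian force of state-dependent intensity that may act on only four Fourier modes. We give a short, self-contained proof of their theorem, which needs one derivative of the noise coefficients rather than two. We show that the Markov semigroup is compact on a weighted space of $C^1$ functions, by combining a weak limit of gradients with integration by parts in deterministic directions. Mixing then follows from the spectral theory of compact operators. No Malliavin matrix, anticipating integral or Harris-type theorem is used.
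\end{abstract}

\maketitle

\section{Introduction and main results}

A common model of turbulence is a fluid that is stirred at random on a few large scales, the nonlinearity being left to excite all the others. Statistical predictions for such a model presuppose that it has a single stationary state and forgets its initial condition. This article gives a short proof of both properties for two-dimensional flow, when the strength of the stirring may depend on the flow itself.

We first recall what is known. For additive white noise on a few Fourier modes, Mattingly and Pardoux \cite{MP06} proved that the Malliavin matrix is non-degenerate. Hairer and Mattingly obtained unique ergodicity in \cite{HM06} and a spectral gap in \cite{HM08}. Kuksin, Nersesyan and Shirikyan \cite{KNS20} treated bounded degenerate forces, and Peng, Zhai and Zhang \cite{PZZ24} treated pure jump forces. Odasso \cite{Od08} proved exponential mixing for multiplicative noise acting on sufficiently many modes. Dong and Peng \cite{DP24} removed this restriction on the number of modes, and theirs is the theorem that we reprove.

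More recently, Lian, Liu and Lu \cite{LLL26} and Liu and Lu \cite{LL26} showed, for equations with additive Brownian forcing, that estimates on the Malliavin matrix can be replaced by two qualitative properties: compactness of the linearised flow (up to a stable part) and density of the range of the Malliavin derivative. The same pair of properties is used for bounded forces in \cite{KNS20}. The spectral gap criterion of \cite{LL26} is proved by constructing anticipating shifts of the Wiener path, changing variables, and applying a weak Harris theorem. Its hypotheses include continuity with respect to the driving path, which It\^o solutions with state-dependent noise need not have.

Let $\T^2=\R^2/(2\pi\Z)^2$, and let $H$ be the space of real functions in $L^2(\T^2)$ with mean zero, with scalar product $\la\cdot,\cdot\ra$ and norm $\|\cdot\|$. Put $\Z^2_*=\Z^2\setminus\{0\}$. Let $\{e_k:k\in\Z^2_*\}$ be the real orthonormal Fourier basis of $H$, in which $e_k$ and $e_{-k}$ are the normalised sine and cosine of $k\cdot y$, $y\in\T^2$, in some order. We study the vorticity equation
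\begin{equation}\label{NS}
\dd w_t=\big[\nu\Delta w_t+b(w_t,w_t)\big]\dd t+\sum_{k\in\cZ_0}q_k(w_t)e_k\,\dd W_k(t),\qquad w_0=x\in H.
\end{equation}
Here $\nu>0$ and $b(u,v)=-(\cK u\cdot\nabla)v$, where the Biot--Savart operator $\cK$ is the Fourier multiplier with symbol $-ik^\perp/|k|^2$, $k^\perp=(-k_2,k_1)$. The set $\cZ_0\subset\Z^2_*$ has $d<\infty$ elements, and $W=(W_k)_{k\in\cZ_0}$ is a standard Brownian motion in $\R^d$. Two conditions are in force throughout.

\begin{condition}\label{C1}
We have $\cZ_0=-\cZ_0$, the set $\cZ_0$ generates the group $\Z^2$, and it contains two non-parallel vectors of different lengths.
\end{condition}

For instance, one may take $\cZ_0=\{\pm(1,0),\pm(1,1)\}$.

\begin{condition}\label{C2}
Each $q_k$ belongs to $C^1(H)$, and there is $\aleph>0$ such that
\[
0<|q_k(x)|\le\aleph,\qquad \|Dq_k(x)\|\le\aleph\qquad\text{for all }x\in H,\ k\in\cZ_0.
\]
\end{condition}

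These are the hypotheses of \cite{DP24}, except that a bounded second derivative of $q_k$ is also assumed there.

\begin{remark}\label{wp}
For every $T>0$, equation \eqref{NS} has a pathwise unique adapted solution $w^x$ with paths in $C([0,T];H)\cap L^2(0,T;H^1)$, and these solutions form a Markov process. This is standard; see \cite[Theorem 1.1]{LR10} for existence and uniqueness. Since $w^x$ is a functional of $W$, we may work on Wiener space with its augmented natural filtration $(\cF_t)$.
\end{remark}

Write $P_t(x,\cdot)$ for the law of $w^x_t$, and $P_t\Phi(x)=\E\Phi(w^x_t)$. For $\eta>0$ we use the Banach space of \cite{HM08},
\[
\cO_\eta=\{\Phi\in C^1(H):\|\Phi\|_\eta<\infty\},\qquad
\|\Phi\|_\eta=\sup_{x\in H}e^{-\eta\|x\|^2}\big(|\Phi(x)|+\|D\Phi(x)\|\big).
\]
Finally, set $\eta_0=\nu/(32\aleph^2)$.

\begin{theorem}\label{main}
Assume Conditions \ref{C1} and \ref{C2}.
\begin{itemize}
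\item[(i)] Equation \eqref{NS} has exactly one invariant probability measure $\mu_*$ on $H$.
\item[(ii)] For each $\eta\in(0,\eta_0]$ there are $C,\gamma>0$, depending only on $\eta$ and the equation, such that
\begin{equation}\label{mix}
\Big|\E\Phi(w^x_t)-\int_H\Phi\,\dd\mu_*\Big|\le Ce^{-\gamma t+\eta\|x\|^2}\|\Phi\|_\eta
\end{equation}
for all $\Phi\in\cO_\eta$, $x\in H$ and $t\ge0$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $\eta\in(0,\eta_0]$. Put $V(x)=e^{\eta\|x\|^2}$ and $\cB_\eps=\{x\in H:\|x\|\le\eps\}$. We use three facts, whose proofs occupy the rest of the paper.
\begin{itemize}
\item[(a)] \emph{Lyapunov bound} (Lemma \ref{apriori}): $P_tV(x)\le C_0\exp\{\eta e^{-\nu t/2}\|x\|^2\}$ for all $t\ge0$.
\item[(b)] \emph{Compactness} (Proposition \ref{compact}): $P_1$ is a compact operator on $\cO_\eta$.
\item[(c)] \emph{Irreducibility} (Proposition \ref{irred}): for each $\eps>0$ there is $p_\eps>0$ such that, for all $x\in H$, $\liminf_{t\to\infty}P_t(x,\cB_\eps)\ge p_\eps$.
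\end{itemize}

Complexify $\cO_\eta$ and take its quotient by the constants. By (b), $P_1$ induces a compact operator on this quotient. We claim that its spectral radius is less than $1$. Otherwise, by the Riesz--Schauder theorem, there are $\lambda$ with $|\lambda|\ge1$ and a non-constant $f$ such that $P_1f-\lambda f$ is constant. Then $P_nf-\lambda^nf$ is constant for every $n$, so for all $x,x'\in H$,
\begin{equation}\label{osc}
|f(x)-f(x')|\le|P_nf(x)-P_nf(x')|\le\iint|f(u)-f(u')|\,P_n(x,\dd u)P_n(x',\dd u').
\end{equation}
Let $D$ and $D_\eps$ be the diameters of $f(H)$ and $f(\cB_\eps)$. Letting $n\to\infty$ and using (a), we find $D\le2C_0\sup(|f|/V)<\infty$. The right side of \eqref{osc} is at most $D-(D-D_\eps)P_n(x,\cB_\eps)P_n(x',\cB_\eps)$. Hence (c) gives $D\le D-p_\eps^2(D-D_\eps)$, that is, $D\le D_\eps$. Since $f$ is continuous at $0$, this forces $D=0$, a contradiction.

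By the spectral radius formula, there are $C,\gamma>0$ such that for every $\Phi\in\cO_\eta$ and every integer $n\ge0$ some constant $c_n$ satisfies $|P_n\Phi-c_n|\le Ce^{-\gamma n}\|\Phi\|_\eta V$. Applying $P_{t-n}$ and (a), we get
\begin{equation}\label{gap}
|P_t\Phi-c_n|\le CC_0e^{-\gamma n}\|\Phi\|_\eta V,\qquad n=\lfloor t\rfloor.
\end{equation}

An invariant probability measure exists by the Krylov--Bogolyubov theorem. Indeed, $P_t$ is Feller by Lemma \ref{cont}, and It\^o's formula gives $2\nu\E\int_0^t\|\nabla w^0_s\|^2\dd s\le d\aleph^2t$, so the time averages of $P_s(0,\cdot)$ are tight. Let $\mu$ be any invariant probability measure. By (a), for $N,t>0$,
\[
\int(V\wedge N)\,\dd\mu\le\int N\wedge\big(C_0\exp\{\eta e^{-\nu t/2}\|x\|^2\}\big)\,\mu(\dd x).
\]
Letting $t\to\infty$ and then $N\to\infty$ gives $\int V\dd\mu\le C_0$. We may therefore integrate \eqref{gap} against $\mu$, and we obtain $|\int\Phi\,\dd\mu-c_n|\le CC_0^2e^{-\gamma n}\|\Phi\|_\eta$. Together with \eqref{gap}, this proves \eqref{mix} for $\mu$. In particular $\int\Phi\,\dd\mu=\lim_{t\to\infty}P_t\Phi(0)$ for all $\Phi\in\cO_\eta$. This determines the characteristic function of $\mu$, so $\mu$ is unique.
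\end{proof}

\begin{proposition}[Compactness]\label{compact}
For every $T>0$ and $\eta\in(0,\eta_0]$, the operator $P_T$ maps $\cO_\eta$ compactly into itself.
\end{proposition}

\begin{remark}
The statement in \cite{DP24} lists $\eta,\nu,\aleph,d$ as the parameters of $C$ and $\gamma$. The proof there passes through \cite[Proposition 3.2]{DP24}, which is established by contradiction for one fixed equation. Thus in both proofs the constants are not explicit, and may also depend on the set $\cZ_0$ and the functions $q_k$.
\end{remark}

We now explain the two points at which our argument departs from earlier ones. Let $J\xi$ be the derivative of $w_T$ when the initial condition is moved in the direction $\xi$. Let $\cA h$ be its derivative when $W$ is moved in the direction $\int_0^\cdot h\,\dd s$.

The first point is that we never construct a control $h$ for which $\cA h$ is close to $J\xi$. In \cite{HM06,DP24} such a control is built from a regularised inverse of the Malliavin matrix. It anticipates, so its cost is a Skorokhod integral, and estimating this integral requires second derivatives of the solution. We argue by duality. Suppose that $f_n$ is bounded in $\cO_\eta$ and tends to zero pointwise, and let $Y$ be a weak limit of the random vectors $Df_n(w_T)$. Integration by parts gives $\la Y,\cA h\ra=0$ for each \emph{deterministic} $h$, just as in the usual proof that the Malliavin derivative is closable \cite[Proposition 1.2.1]{Nu06}. Hypoellipticity then gives $Y=0$. Hence $DP_Tf_n(x)\xi=\E\la Df_n(w_T),J\xi\ra\to0$. Parabolic smoothing makes this convergence uniform on bounded sets of $(x,\xi)$, and compactness follows. As seen above, compactness also replaces the Harris-type theorem of \cite{HM08}, on which \cite{DP24} relies. That gradient bounds can be read spectrally, when the state space is a compact manifold, is pointed out in \cite[Remark 2.3]{HM08}.

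The second point concerns the proof that $Y=0$. With multiplicative noise the linearised equation contains an It\^o term, so its adjoint would contain an anticipating integral. Dong and Peng avoid the adjoint by means of two-parameter continuity estimates for the linearised flow and a law of the iterated logarithm. We observe instead that the It\^o term takes values in the span of the forced modes, where an adapted control cancels it to any accuracy (Lemma \ref{cancel}). What remains is the linearised equation of the additive case. Its adjoint can be solved path by path, and the quadratic variation argument of \cite{MP06} applies.

Section \ref{S2} contains two energy estimates and deduces from them the differentiation formulas we need. Section \ref{S3} proves the non-degeneracy of $\cA$. Proposition \ref{compact} is proved in Section \ref{S4}, and irreducibility in Section \ref{S5}. An elementary lemma on the lattice $\Z^2$ is proved in the Appendix.

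\section{Preliminaries}\label{S2}

\subsection{Notation}

In Sections \ref{S2}--\ref{S4} we fix $T>0$ and $\eta\in(0,\eta_0]$, and we keep the notation $V(x)=e^{\eta\|x\|^2}$. Constants $C$ may depend on $T$, $\eta$ and the equation. We identify $H$ with its dual and write $\wto$ for weak convergence.

For $s\in\R$, $H^s$ is the Sobolev space of mean zero distributions with norm $\|u\|_s=\|(-\Delta)^{s/2}u\|$. Thus $\|u\|\le\|u\|_1$ and $\|u\|_{1/2}^2\le\|u\|\|u\|_1$. We put
\[
\cX=C([0,T];H)\cap L^2(0,T;H^1),\qquad [u]^2=\|u_T\|^2+\int_0^T\|u_t\|_{1/2}^2\,\dd t .
\]

Since $\cK u$ is divergence free, $\la b(u,v),\phi\ra=-\la b(u,\phi),v\ra$. In particular $\la b(u,v),v\ra=0$. This antisymmetry, H\"older's inequality, the identity $\|\cK u\|_{s+1}=\|u\|_s$ and the embeddings $H^{1/2}\subset L^4$, $H^{3/2}\subset L^\infty$ give
\begin{gather}
\|b(u,v)\|_{-1/2}\le C\|u\|\|v\|_1,\qquad \|b(u,v)\|\le C\|u\|_{1/2}\|v\|_1,\label{b1}\\
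\|b(u,v)\|_{-1}+\|b(v,u)\|_{-1}\le C\|u\|\|v\|_{1/2}.\label{b2}
\end{gather}
We write $\tilde B(u,v)=b(u,v)+b(v,u)$.

Let $H_0=\operatorname{span}\{e_k:k\in\cZ_0\}$. For $x\in H$, define $Q(x):\R^d\to H_0$ by $Q(x)z=\sum_{k\in\cZ_0}q_k(x)z_ke_k$. By Condition \ref{C2}, this map is invertible and has norm at most $\aleph$.

A \emph{deterministic control} is a measurable function $h:[0,\infty)\to\R^d$ with $|h|\le1$. We denote by $w^{x,h}$ the solution $w^x$ evaluated at the shifted path $W+\int_0^\cdot h\,\dd s$. By the Cameron--Martin theorem it is well defined, and it solves \eqref{NS} with the additional drift $Q(w_t)h_t\,\dd t$.

\subsection{A priori estimates on the solutions}

The first estimate is of the type used in \cite{HM06,HM08}.

\begin{lemma}\label{apriori}
There is $C_0=C_0(\nu,\aleph,d)$ with the following property. For $0<\kappa\le4\eta_0$, $t\ge0$, $x\in H$ and every deterministic control $h$, the process $w=w^{x,h}$ satisfies
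\begin{equation}\label{exp}
\E\exp\Big\{\kappa\|w_t\|^2+\kappa\nu e^{-\nu t/2}\int_0^t\|w_s\|_1^2\,\dd s\Big\}\le C_0\exp\{\kappa e^{-\nu t/2}\|x\|^2\}.
\end{equation}
Moreover, $\|w^{x,h}\|_{\cX}$ is bounded in probability, uniformly in $h$ and in $x$ from any bounded set.
\end{lemma}

\begin{proof}
For $s\le t$, put $\alpha_s=\kappa e^{-\nu(t-s)/2}$ and $N_s=2\int_0^s\alpha_r\la w_r,Q(w_r)\dd W_r\ra$. Since $\kappa\le\nu/(8\aleph^2)$, we have
\[
\tfrac12\dd\la N\ra_s\le\tfrac\nu4\alpha_s\|w_s\|^2\dd s,\qquad
2\la w_s,Q(w_s)h_s\ra\le\tfrac\nu4\|w_s\|^2+4\aleph^2/\nu .
\]
Also $\alpha_s'=\frac\nu2\alpha_s$ and $\int_0^t\alpha_s\dd s\le2\kappa/\nu$. It\^o's formula for $\alpha_s\|w_s\|^2$ therefore gives
\[
\alpha_s\|w_s\|^2+\nu\int_0^s\alpha_r\|w_r\|_1^2\,\dd r\le\alpha_0\|x\|^2+\log C_0+N_s-\tfrac12\la N\ra_s,\qquad s\le t,
\]
with $C_0$ as stated. The process $\exp(N-\frac12\la N\ra)$ is a positive supermartingale starting at $1$. Taking its expectation at $s=t$ gives \eqref{exp}. Its maximal inequality, with $t=T$, gives the last assertion.
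\end{proof}

All differences and derivatives of solutions that appear below solve linear equations of the form
\begin{equation}\label{lin}
\dd u=\big[\nu\Delta u+b(\tilde a,u)+b(u,a)+\varphi\big]\dd t+\sum_{k\in\cZ_0}\big(\la G_k,u\ra+g_k\big)e_k\,\dd W_k .
\end{equation}
Here $u,a,\tilde a$ are adapted with paths in $\cX$, and $u_0$ is deterministic. The processes $\varphi,g_k,G_k$ are progressively measurable, with $\|G_k\|\le\aleph$ and $\Lambda_T<\infty$ almost surely, where
\[
\Lambda_t=\int_0^t\big(\|\varphi_s\|_{-1}^2+|g_s|^2\big)\dd s .
\]
For a large constant $C_1$, which is fixed in the next proof, we put
\[
\Gamma_t(a)=\exp\Big\{-C_1\int_0^t\big(1+\|a_s\|_1^{4/3}\big)\dd s\Big\}.
\]
By Young's inequality and \eqref{exp}, for $p\ge1$ and $0<\kappa\le4\eta_0$,
\begin{equation}\label{Gamma}
\E\big[e^{\kappa\|w^x_T\|^2}\Gamma_T(w^x)^{-p}\big]\le C_{p,\kappa}\exp\{\kappa e^{-\nu T/2}\|x\|^2\}.
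\end{equation}

\begin{lemma}\label{linear}
\begin{itemize}
\item[(i)] Every solution of \eqref{lin} satisfies $\E[\Gamma_T(a)\|u_T\|^2]\le\|u_0\|^2+C_1\E\Lambda_T$.
\item[(ii)] Consider a sequence of equations \eqref{lin}, indexed by $n$. Suppose that $\|a^n\|_{\cX}+\|\tilde a^n\|_{\cX}$ is bounded in probability, that $\Lambda^n_T\to0$ in probability, and that $u^n_0\wto0$ in $H$. Then $[u^n]\to0$ in probability.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\la b(\tilde a,u),u\ra=0$ and $2\la\varphi,u\ra\le\frac\nu2\|u\|_1^2+C\|\varphi\|_{-1}^2$. By \eqref{b1},
\[
2|\la b(u,a),u\ra|\le C\|a\|_1\|u\|^{3/2}\|u\|_1^{1/2}\le\tfrac\nu2\|u\|_1^2+C\|a\|_1^{4/3}\|u\|^2 .
\]
So It\^o's formula gives, for a suitable $C_1$ and a local martingale $N$,
\[
\dd\|u\|^2+\nu\|u\|_1^2\,\dd t\le C_1\big(1+\|a\|_1^{4/3}\big)\|u\|^2\dd t+C_1\dd\Lambda+\dd N .
\]
Multiply by the decreasing process $\Gamma_t(a)$, localise, and use Fatou's lemma. For every stopping time $\tau\le T$ this yields
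\begin{equation}\label{stopped}
\E\Big[\Gamma_\tau(a)\Big(\|u_\tau\|^2+\nu\int_0^\tau\|u_t\|_1^2\,\dd t\Big)\Big]\le\|u_0\|^2+C_1\E\Lambda_\tau .
\end{equation}
The case $\tau=T$ is (i).

For (ii), suppose first that $u^n_0=0$, and take $\tau_n=T\wedge\inf\{t:\Lambda^n_t\ge1\}$. The right side of \eqref{stopped} is then $C_1\E(1\wedge\Lambda^n_T)$, which tends to $0$. Since $\PP(\tau_n=T)\to1$ and $1/\Gamma_T(a^n)$ is bounded in probability, $[u^n]\to0$ in probability.

In general, let $z^n_t=e^{\nu t\Delta}u^n_0$. Expanding in Fourier series gives $[z^n]\le C\|u^n_0\|_{-1/2}$. This tends to $0$, because $H$ embeds compactly in $H^{-1/2}$. The process $u^n-z^n$ starts at $0$ and solves \eqref{lin} with $\varphi^n$ and $g^n_k$ replaced by
\[
\varphi^n+b(\tilde a^n,z^n)+b(z^n,a^n)\qquad\text{and}\qquad g^n_k+\la G^n_k,z^n\ra .
\]
By \eqref{b2}, the corresponding $\Lambda_T$ is at most $2\Lambda^n_T+C(1+\|a^n\|_{\cX}^2+\|\tilde a^n\|_{\cX}^2)[z^n]^2$. So the first case applies.
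\end{proof}

\subsection{Elements of Malliavin calculus}

Fix $x\in H$, write $w=w^x$, and set $L_tu=\nu\Delta u+\tilde B(w_t,u)$. By \eqref{b2},
\begin{equation}\label{coercive}
\|L_tu\|_{-1}\le C(1+\|w_t\|)\|u\|_1,\qquad \la L_tu,u\ra\le-\tfrac\nu2\|u\|_1^2+C\|w_t\|^4\|u\|^2 .
\end{equation}
Let $\xi\in H$, and let $v$ be progressively measurable with paths in $L^2(0,T;\R^d)$. The linearised equation is
\begin{equation}\label{rho}
\dd\rho=\big[L_t\rho+Q(w_t)v_t\big]\dd t+\sum_{k\in\cZ_0}\la Dq_k(w_t),\rho\ra e_k\,\dd W_k,\qquad\rho_0=\xi .
\end{equation}
Until $\|w_t\|+\int_0^t|v_s|^2\dd s$ reaches a given level, this is a linear variational equation with bounded and coercive coefficients, by \eqref{coercive}. Hence it has a unique adapted solution with paths in $\cX$. Using linearity, we write its final value as
\[
\rho_T=J^x\xi+\cA^xv .
\]

\begin{lemma}\label{cont}
Let $h$ be a deterministic control.
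\begin{itemize}
\item[(i)] If $x_n\wto x$ and $\xi_n\wto\xi$ in $H$, then $\|w^{x_n}_T-w^x_T\|\to0$ in probability, and
\[
J^{x_n}\xi_n+\cA^{x_n}h\to J^x\xi+\cA^xh\quad\text{in }L^{4/3}(\Omega;H).
\]
\item[(ii)] As $\eps\to0$, we have $\eps^{-1}(w^{x+\eps\xi,\eps h}_T-w^x_T)\to J^x\xi+\cA^xh$ in $L^{4/3}(\Omega;H)$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove both parts at once. Let $x_n\wto x$, $\xi_n\wto\xi$, and $\eps_n\to0$ with $|\eps_n|\le1$. Part (i) is the case $\eps_n=0$, and part (ii) is the case $x_n=x$, $\xi_n=\xi$. Put
\[
w^n=w^{x_n},\qquad \tilde w^n=w^{x_n+\eps_n\xi_n,\eps_nh},\qquad
G_k(u,\tilde u)=\int_0^1Dq_k\big(u+\theta(\tilde u-u)\big)\dd\theta .
\]
By Lemma \ref{apriori}, $w^n$ and $\tilde w^n$ are bounded in probability in $\cX$. The difference $\tilde w^n-w$ solves \eqref{lin} with $a=w$, $\tilde a=\tilde w^n$, $G_k=G_k(w,\tilde w^n)$, $\varphi=\eps_nQ(\tilde w^n)h$ and $g=0$. Lemma \ref{linear}(ii), applied to it and in the same way to $w^n-w$, gives
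\begin{equation}\label{wconv}
[\tilde w^n-w]+[w^n-w]\to0\quad\text{in probability}.
\end{equation}

If $\eps_n\ne0$, let $\rho^n=(\tilde w^n-w^n)/\eps_n$. If $\eps_n=0$, let $\rho^n$ solve \eqref{rho} with data $(x_n,\xi_n,h)$. In both cases $\rho^n_0=\xi_n$, and $\rho^n$ solves \eqref{lin} with
\[
a=w^n,\qquad\tilde a=\tilde w^n,\qquad G_k=G^n_k:=G_k(w^n,\tilde w^n),\qquad\varphi=Q(\tilde w^n)h,\qquad g=0 .
\]
Let $\rho$ solve \eqref{rho} with data $(x,\xi,h)$. Then $\rho^n-\rho$ solves \eqref{lin} with the same $a,\tilde a,G_k$ and with
\[
\varphi^n=b(\tilde w^n-w,\rho)+b(\rho,w^n-w)+\big(Q(\tilde w^n)-Q(w)\big)h,\qquad g^n_k=\la G^n_k-Dq_k(w),\rho\ra .
\]
By \eqref{b2},
\[
\Lambda^n_T\le C\big(1+\|\rho\|_{\cX}^2\big)\Big([\tilde w^n-w]^2+[w^n-w]^2+\sum_{k\in\cZ_0}\int_0^T\|G^n_k-Dq_k(w)\|^2\dd t\Big).
\]
The last integrand is bounded. It tends to $0$ in measure on $[0,T]\times\Omega$, by \eqref{wconv} and the continuity of $Dq_k$. Hence $\Lambda^n_T\to0$ in probability, and Lemma \ref{linear}(ii) gives $\rho^n_T\to\rho_T$ in probability.

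Finally, H\"older's inequality, Lemma \ref{linear}(i) and \eqref{Gamma} show that
\[
\E\|\rho^n_T\|^{3/2}\le\big(\E[\Gamma_T(w^n)\|\rho^n_T\|^2]\big)^{3/4}\big(\E\,\Gamma_T(w^n)^{-3}\big)^{1/4}
\]
is bounded in $n$. So the convergence holds in $L^{4/3}$.
\end{proof}

For deterministic $\ell,h\in L^2(0,T;\R^d)$, write $W(\ell)=\int_0^T\ell\cdot\dd W$ and $(\ell,h)=\int_0^T\ell\cdot h\,\dd t$.

\begin{lemma}\label{diff}
Let $f\in\cO_\eta$. Then $P_Tf\in C^1(H)$, and for all $x,\xi\in H$,
\begin{gather}
\la DP_Tf(x),\xi\ra=\E\la Df(w^x_T),J^x\xi\ra,\label{chain}\\
|P_Tf(x)|+\|DP_Tf(x)\|\le C\|f\|_\eta\exp\{\eta e^{-\nu T/2}\|x\|^2\}.\label{gain}
\end{gather}
Moreover, for every deterministic control $h$ and every $\ell\in L^2(0,T;\R^d)$,
\begin{equation}\label{ibp}
\E\big[e^{iW(\ell)}\la Df(w^x_T),\cA^xh\ra\big]=\E\big[e^{iW(\ell)}f(w^x_T)\big(W(h)-i(\ell,h)\big)\big].
\end{equation}
\end{lemma}

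\begin{proof}
With $w^\eps=w^{x+\eps\xi,\eps h}$, we have
\[
\frac{f(w^\eps_T)-f(w_T)}\eps=\Big\la\int_0^1Df\big(w_T+\theta(w^\eps_T-w_T)\big)\dd\theta,\ \frac{w^\eps_T-w_T}\eps\Big\ra .
\]
The first factor has norm at most $\|f\|_\eta\max\{V(w_T),V(w^\eps_T)\}$, so it is bounded in $L^4(\Omega;H)$ by \eqref{exp}. As $\eps\to0$ it tends to $Df(w_T)$ in probability, and hence weakly in $L^4$. The second factor converges strongly in $L^{4/3}$, by Lemma \ref{cont}(ii). Thus, for every bounded random variable $F$,
\begin{equation}\label{deriv}
\frac{\dd}{\dd\eps}\Big|_{\eps=0}\E\big[Ff(w^{x+\eps\xi,\eps h}_T)\big]=\E\big[F\la Df(w^x_T),J^x\xi+\cA^xh\ra\big].
\end{equation}

Taking $F=1$ and $h=0$ gives \eqref{chain}, at first for the directional derivative. By the Cauchy--Schwarz inequality, its right side has modulus at most
\[
\|f\|_\eta\big(\E[V(w_T)^2\Gamma_T(w)^{-1}]\big)^{1/2}\big(\E[\Gamma_T(w)\|J^x\xi\|^2]\big)^{1/2}.
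\]
So \eqref{Gamma} and Lemma \ref{linear}(i) show that $P_Tf$ is G\^ateaux differentiable and, together with \eqref{exp}, give \eqref{gain}.

By Lemma \ref{cont}(i) and the same pairing of $L^4$ with $L^{4/3}$, the right side of \eqref{chain} is sequentially weakly continuous in $(x,\xi)$. Hence $\la DP_Tf(x_n)-DP_Tf(x),\xi_n\ra\to0$ whenever $x_n\to x$ and $\xi_n$ converges weakly. Every sequence of unit vectors has a weakly convergent subsequence, so $DP_Tf$ is continuous in norm. Thus $P_Tf\in C^1(H)$.

The Cameron--Martin formula reads
\[
e^{i\eps(\ell,h)}\,\E\big[e^{iW(\ell)}f(w^{x,\eps h}_T)\big]=\E\big[e^{iW(\ell)}f(w^x_T)e^{\eps W(h)-\eps^2(h,h)/2}\big].
\]
Differentiating it at $\eps=0$ with the help of \eqref{deriv}, we obtain \eqref{ibp}.
\end{proof}

\section{The non-degeneracy of the Malliavin derivative}\label{S3}

This section proves the following statement, which is our only use of Condition \ref{C1}.

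\begin{proposition}\label{nondeg}
Let $x\in H$, and let $Y$ be an $H$-valued random variable. Suppose that, for each deterministic control $h$, we have $\la Y,\cA^xh\ra=0$ almost surely. Then $Y=0$ almost surely.
\end{proposition}

We first introduce some notation and four lemmas. Fix $x$ and $Y$ as in the proposition, and write $w=w^x$, $\cA=\cA^x$. Put
\begin{equation}\label{M}
M_j(t)=\int_0^tq_j(w_s)\,\dd W_j(s),\qquad M=\sum_{j\in\cZ_0}M_je_j,\qquad z=w-M .
\end{equation}
Then, path by path,
\begin{equation}\label{z}
\partial_tz-\nu\Delta z=b(w,w)+\nu\Delta M .
\end{equation}

Let $\cW_s=L^2(s,T;H^1)\cap H^1(s,T;H^{-1})$. We recall two classical facts \cite[Chapters 1 and 3]{LM72}. First, $\cW_s\subset C([s,T];H)$, and the scalar product of two elements of $\cW_s$ is absolutely continuous and obeys the product rule. Second, a linear parabolic equation whose operator is bounded and coercive as in \eqref{coercive}, with initial value in $H$ and source in $L^2(0,T;H^{-1})$, has a unique solution in $\cW_0$. For almost every $\omega$ we can therefore define $\psi\in\cW_0$ by the backward equation
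\begin{equation}\label{adjoint}
-\partial_t\psi_t=L_t^*\psi_t,\qquad\psi_T=Y .
\end{equation}
This equation ignores the It\^o term of \eqref{rho}. The first lemma shows that nothing is lost by doing so.

\begin{lemma}\label{cancel}
Almost surely, $\la\psi_t,e_k\ra=0$ for all $t\in[0,T]$ and $k\in\cZ_0$.
\end{lemma}

\begin{proof}
Suppose that a deterministic control $h$ vanishes on $[0,s]$, and that $F$ is a real $\cF_s$-measurable random variable. The solution of \eqref{rho} with $\xi=0$ and $v=h$ vanishes on $[0,s]$, so its product with $F$ is the solution with $v=Fh$. Thus $\cA(Fh)=F\cA h$. By linearity,
\begin{equation}\label{step}
\la Y,\cA v\ra=0\quad\text{almost surely, for every adapted step process }v .
\end{equation}

Fix $k\in\cZ_0$ and an integer $m\ge0$. Let $\zeta$ be the pathwise solution of
\[
\partial_t\zeta=L_t\zeta+t^me_k,\qquad\zeta_0=0 .
\]
It is adapted, so we can define a continuous adapted $H_0$-valued process by
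\[
X_t=\int_0^ts^me_k\,\dd s-\sum_{j\in\cZ_0}\int_0^t\la Dq_j(w_s),\zeta_s\ra e_j\,\dd W_j(s).
\]
We claim that there are adapted step processes $v^n$ such that
\begin{equation}\label{r}
r^n_t:=\int_0^tQ(w_s)v^n_s\,\dd s-X_t\to0\quad\text{uniformly on }[0,T]\text{, in probability}.
\end{equation}
Indeed, extend $X$ by zero to negative times, and let $\bar v^n_t=nQ(w_t)^{-1}(X_t-X_{t-1/n})$. This process is adapted and has continuous paths. Moreover, $\int_0^tQ(w_s)\bar v^n_s\dd s=n\int_{t-1/n}^tX_s\dd s$ tends to $X_t$ uniformly on each path. We obtain $v^n$ by freezing $\bar v^n$ at the left endpoints of a sufficiently fine deterministic partition.

Let $\rho^n$ solve \eqref{rho} with $\xi=0$ and $v=v^n$, and put $u^n=\rho^n-\zeta-r^n$. Then $u^n_0=0$ and
\[
\dd u^n=L_t(u^n+r^n)\,\dd t+\sum_{j\in\cZ_0}\la Dq_j(w),u^n+r^n\ra e_j\,\dd W_j .
\]
This is \eqref{lin} with $a=\tilde a=w$, $\varphi=L_tr^n$ and $g_j=\la Dq_j(w),r^n\ra$. Since $H_0$ is finite dimensional, \eqref{coercive} and \eqref{r} give $\Lambda^n_T\to0$ in probability. By Lemma \ref{linear}(ii), $\cA v^n-\zeta_T=u^n_T+r^n_T\to0$ in probability. Now \eqref{step} and the product rule give, almost surely,
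\[
0=\la Y,\zeta_T\ra=\int_0^T\frac{\dd}{\dd t}\la\psi_t,\zeta_t\ra\,\dd t=\int_0^Tt^m\la\psi_t,e_k\ra\,\dd t .
\]
This holds for every $m$, so the continuous function $\la\psi_\cdot,e_k\ra$ vanishes identically.
\end{proof}

The next two lemmas follow the argument of Mattingly and Pardoux \cite[Sections 3 and 4]{MP06}, with the martingales $M_j$ in place of Brownian motions.

\begin{lemma}\label{qv}
The following holds on a single event of probability one. If $s\in[0,T)$, and if $c$ and $(c_j)_{j\in\cZ_0}$ are absolutely continuous real functions with $c+\sum_jc_jM_j=0$ on $[s,T]$, then every $c_j$ vanishes on $[s,T]$.
\end{lemma}

\begin{proof}
For a dyadic partition $(t_i)$ of $[0,T]$, write $\delta_if=f(t_{i+1})-f(t_i)$. Along a deterministic subsequence of these partitions we have, almost surely,
\[
\sum_{t_i<t}\delta_iM_j\,\delta_iM_l\to\mathbf 1_{\{j=l\}}\int_0^tq_j(w_r)^2\dd r\qquad\text{for all }j,l\in\cZ_0\text{ and all dyadic points }t .
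\]
Fix such a path. By continuity we may assume that $s$ is a dyadic point. The sums $\sum_i|\delta_iM_j\,\delta_iM_l|$ are bounded, by the Cauchy--Schwarz inequality. Approximating $c_jc_l$ uniformly by dyadic step functions, we therefore obtain
\begin{equation}\label{qvlim}
\sum_{t_i\ge s}\Big(\sum_jc_j(t_i)\delta_iM_j\Big)^2\to\sum_j\int_s^Tc_j(r)^2q_j(w_r)^2\dd r .
\end{equation}
On the other hand, the hypothesis gives
\[
\sum_jc_j(t_i)\delta_iM_j=-\delta_ic-\sum_jM_j(t_{i+1})\delta_ic_j .
\]
Absolutely continuous functions have zero quadratic variation, and the $M_j$ are bounded on $[0,T]$. So the limit in \eqref{qvlim} is $0$. Since $q_j$ never vanishes, $c_j=0$.
\end{proof}

\begin{lemma}\label{bracket}
Almost surely, the following holds for all $k\in\Z^2_*$ and $j\in\cZ_0$. If $\la\psi_t,e_k\ra=0$ on $[0,T]$, then $\la\psi_t,\tilde B(e_j,e_k)\ra=0$ on $[0,T]$.
\end{lemma}

\begin{proof}
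We use the smoothing property of the heat equation: if $z\in C([0,T];H)$ and $\partial_tz-\nu\Delta z\in L^2(s,T;H^\sigma)$ for all $s>0$, then for all $s>0$,
\[
z\in L^2(s,T;H^{\sigma+2})\cap H^1(s,T;H^\sigma)\cap C([s,T];H^{\sigma+1}).
\]
By \eqref{z} and the first bound in \eqref{b1}, this applies with $\sigma=-1/2$. Hence $w=z+M\in C([s,T];H^{1/2})$ for all $s>0$. By the second bound in \eqref{b1}, it then applies with $\sigma=0$. The operator $u\mapsto\tilde B(u,e_k)$ is bounded from $H^2$ to $H^1$ and from $H$ to $H^{-1}$. Consequently $\tilde B(z,e_k)\in\cW_s$, and the functions
\[
c(t)=\la\psi_t,\tilde B(z_t,e_k)\ra,\qquad c_j(t)=\la\psi_t,\tilde B(e_j,e_k)\ra
\]
are absolutely continuous on $[s,T]$ for every $s>0$.

Suppose that $\la\psi_t,e_k\ra=0$ on $[0,T]$. Since $\Delta e_k=-|k|^2e_k$, equation \eqref{adjoint} gives, for almost every $t$,
\[
0=\la\psi_t,L_te_k\ra=\la\psi_t,\tilde B(w_t,e_k)\ra=c(t)+\sum_{j\in\cZ_0}c_j(t)M_j(t).
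\]
The right side is continuous on $(0,T]$, so it vanishes there identically. By Lemma \ref{qv}, each $c_j$ vanishes on $(0,T]$, and by continuity also at $0$.
\end{proof}

The last lemma is due to Hairer and Mattingly \cite[Proposition 4.4]{HM06}. We include a proof in Appendix \ref{App}.

\begin{lemma}\label{lattice}
Let $\cZ_0\subset S\subset\Z^2_*$. Suppose that $k+j\in S$ whenever $k\in S$ and $j\in\cZ_0$ are non-parallel and $|k|\ne|j|$. Then $S=\Z^2_*$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{nondeg}]
Fix $\omega$ for which the conclusions of Lemmas \ref{cancel} and \ref{bracket} hold. Let $S$ be the set of $k\in\Z^2_*$ such that $\la\psi_t,e_k\ra=\la\psi_t,e_{-k}\ra=0$ for all $t$. Since $\psi$ is real, this means that every $\psi_t$ is orthogonal to $\chi_k(y)=e^{ik\cdot y}$. By Lemma \ref{cancel} and the symmetry of $\cZ_0$, we have $\cZ_0\subset S$.

Let $k\in S$ and $j\in\cZ_0$. By Lemma \ref{bracket}, every $\psi_t$ is orthogonal to the four functions $\tilde B(e_{\pm j},e_{\pm k})$. By bilinearity, it is orthogonal to
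\[
\tilde B(\chi_j,\chi_k)=(j^\perp\cdot k)\big(|k|^{-2}-|j|^{-2}\big)\chi_{j+k}.
\]
So $S$ satisfies the hypothesis of Lemma \ref{lattice}, and $S=\Z^2_*$. Hence $Y=\psi_T=0$.
\end{proof}

\section{Proof of Proposition \ref{compact}}\label{S4}

By Lemma \ref{diff}, $P_T$ is a bounded operator on $\cO_\eta$. It suffices to prove that
\begin{equation}\label{claim}
\|f_n\|_\eta\le1\ \text{ and }\ f_n\to0\text{ pointwise}\quad\Longrightarrow\quad\|P_Tf_n\|_\eta\to0 .
\end{equation}
Indeed, a bounded sequence $(\Phi_n)$ in $\cO_\eta$ is uniformly bounded and uniformly Lipschitz on each ball. As $H$ is separable, a subsequence converges pointwise. Apply \eqref{claim} to multiples of the differences $\Phi_{i_n}-\Phi_{j_n}$, where $i_n,j_n\to\infty$ along this subsequence. It follows that the image of the subsequence under $P_T$ is Cauchy.

Suppose that \eqref{claim} fails. After passing to a subsequence, there are $\delta>0$, points $x_n$ and unit vectors $\xi_n$ such that
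\begin{equation}\label{contra}
|P_Tf_n(x_n)|+|\la DP_Tf_n(x_n),\xi_n\ra|\ge\delta e^{\eta\|x_n\|^2}\ge\delta .
\end{equation}
Since $e^{-\nu T/2}<1$, comparison with \eqref{gain} shows that $(x_n)$ is bounded. Put
\[
Z_n=f_n(w^{x_n}_T),\qquad Y_n=Df_n(w^{x_n}_T).
\]
Both are bounded in norm by $V(w^{x_n}_T)$, so both sequences are bounded in $L^4$, by \eqref{exp}. As in \cite{PZZ24,DP24}, we use the weak compactness of balls in $H$. Since $L^4(\Omega,\cF_T;H)$ is also reflexive, we may assume that
\[
x_n\wto x,\quad\xi_n\wto\xi\quad\text{in }H,\qquad\qquad Y_n\wto Y\quad\text{in }L^4(\Omega,\cF_T;H).
\]

\emph{Step 1: $Z_n\to0$ in $L^2$.} By the mean value theorem,
\[
|Z_n|\le|f_n(w^x_T)|+\max\{V(w^x_T),V(w^{x_n}_T)\}\,\|w^{x_n}_T-w^x_T\| .
\]
The right side tends to $0$ in probability, by the pointwise convergence of $f_n$ and Lemma \ref{cont}(i). The bound in $L^4$ then gives convergence in $L^2$.

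\emph{Step 2: $Y=0$.} Fix a deterministic control $h$ and $\ell\in L^2(0,T;\R^d)$. By \eqref{ibp},
\[
\E\big[e^{iW(\ell)}\la Y_n,\cA^{x_n}h\ra\big]=\E\big[e^{iW(\ell)}Z_n\big(W(h)-i(\ell,h)\big)\big].
\]
The right side tends to $0$ by Step 1. By Lemma \ref{cont}(i), $\cA^{x_n}h\to\cA^xh$ strongly in $L^{4/3}$, so we can pass to the limit on the left. This gives
\[
\E\big[e^{iW(\ell)}\la Y,\cA^xh\ra\big]=0 .
\]
An integrable $\cF_T$-measurable random variable that is orthogonal to all the $e^{iW(\ell)}$ is zero, by uniqueness of the Fourier transform. Hence $\la Y,\cA^xh\ra=0$ almost surely. Proposition \ref{nondeg} now gives $Y=0$.

\emph{Step 3: conclusion.} By Step 1, $P_Tf_n(x_n)=\E Z_n\to0$. By Step 2, $Y_n\wto0$ in $L^4$, while $J^{x_n}\xi_n$ converges strongly in $L^{4/3}$ by Lemma \ref{cont}(i). So \eqref{chain} gives
\[
\la DP_Tf_n(x_n),\xi_n\ra=\E\la Y_n,J^{x_n}\xi_n\ra\to0 .
\]
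This contradicts \eqref{contra}, and Proposition \ref{compact} is proved.\qed

\section{Proof of irreducibility}\label{S5}

As in \cite[Lemma 3.1]{EM01} and \cite[Section 5]{DP24}, we keep the noise small and let the dissipation bring the solution close to $0$. We use the notation \eqref{M}. The small ball estimate comes from the classical test function for the exit time from a cube.

\begin{lemma}\label{ball}
Let $\delta>0$ and $c=\pi^2d\aleph^2/(8\delta^2)$. For all $x\in H$ and $t>0$,
\[
\PP\Big(\max_{j\in\cZ_0}\sup_{s\le t}|M_j(s)|<\delta\Big)\ge e^{-ct}.
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the first time at which some $|M_j|$ equals $\delta$, and let $\Psi_s=\prod_j\cos(\pi M_j(s)/(2\delta))$. The martingales $M_j$ are mutually orthogonal. So the drift of $e^{cs}\Psi_s$ is
\[
e^{cs}\Psi_s\Big(c-\frac{\pi^2}{8\delta^2}\sum_{j\in\cZ_0}q_j(w_s)^2\Big),
\]
which is non-negative for $s\le\tau$. Since $\Psi_0=1$, $\Psi\le1$ and $\Psi_\tau=0$ on $\{\tau\le t\}$, we get $1\le\E[e^{c(t\wedge\tau)}\Psi_{t\wedge\tau}]\le e^{ct}\PP(\tau>t)$.
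\end{proof}

\begin{proposition}[Irreducibility]\label{irred}
For every $\eps>0$ there is $p_\eps>0$ such that
\[
\liminf_{t\to\infty}P_t(x,\cB_\eps)\ge p_\eps\qquad\text{for all }x\in H .
\]
\end{proposition}

\begin{proof}
Choose $R$ with $C_0e^{-\eta_0R^2}\le1/2$. By \eqref{exp} and Markov's inequality,
\begin{equation}\label{return}
\liminf_{t\to\infty}P_t(x,\cB_R)\ge\tfrac12\qquad\text{for all }x\in H .
\end{equation}
Now let $x\in\cB_R$, and suppose that $\max_j|M_j|<\delta\le1$ on $[0,t_0]$. By \eqref{z} and $\la b(w,z),z\ra=0$, we have on this interval
\[
\frac{\dd}{\dd t}\|z\|^2=-2\nu\|z\|_1^2+2\la\nu\Delta M+b(z+M,M),z\ra\le-2\nu\|z\|^2+C_2\delta\big(1+\|z\|^2\big),
\]
where $C_2$ depends only on $\nu$ and $\cZ_0$. If $C_2\delta\le\nu$, Gronwall's lemma gives
\[
\|w_{t_0}\|\le\|z_{t_0}\|+\|M_{t_0}\|\le\big(e^{-\nu t_0}R^2+C_2\delta/\nu\big)^{1/2}+\sqrt d\,\delta .
\]
Choose $t_0$ large and $\delta$ small, so that the right side is at most $\eps$. By Lemma \ref{ball}, $P_{t_0}(x,\cB_\eps)\ge e^{-ct_0}$ for all $x\in\cB_R$. The Markov property and \eqref{return} now give the result with $p_\eps=\frac12e^{-ct_0}$.
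\end{proof}

\appendix

\section{Proof of Lemma \ref{lattice}}\label{App}

By Condition \ref{C1}, there are non-parallel $m,n\in\cZ_0$ with $|m|>|n|$ and $m\cdot n\ge0$. By induction, $S$ contains $m,\ m+n,\ m+2n,\dots$ In particular $S$ is unbounded.

Let $R=\max_{j\in\cZ_0}|j|$. If $k\in S$ and $|k|>3R$, then $k+j\in S$ for every $j\in\cZ_0$. This is immediate when $j$ is not parallel to $k$. Otherwise, choose $j'\in\cZ_0$ not parallel to $j$. The hypothesis on $S$ then permits each of the steps
\[
k\ \to\ k+j'\ \to\ k+j'+j\ \to\ k+j .
\]
Each of the four unit vectors of $\Z^2$ is a sum of elements of $\cZ_0$. Hence $S$ contains the four nearest neighbours of each of its sufficiently distant points. The lattice points outside a large square form a connected set, and this set meets $S$. So $S$ contains all of them, and $\Z^2_*\setminus S$ is finite.

Suppose that $\Z^2_*\setminus S$ is not empty, and let $l$ be an element of maximal length. Choose $j\in\cZ_0$ not parallel to $l$, with $l\cdot j\le0$. The vector $k=l-j$ is not parallel to $j$, and $|k|^2\ge|l|^2+|j|^2$. Thus $k\in S$ by maximality, and $|k|\ne|j|$. It follows that $l=k+j\in S$, a contradiction.\qed

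\end{document}
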